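\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sd}{\mathbin{\triangle}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}

\begin{document}

\title{Quickest Inference of a Cascade Source: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A cascade starts at one of $n$ candidate vertices of a network and advances
one hop per time step, while every vertex emits noisy signals of its state.
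Sridhar and Poor showed that locating the source takes time
$(1+o(1))\log\log n/\log(k-1)$ in the $k$-regular tree and time of order
$(\log n)^{1/(\ell+1)}$ in the $\ell$-dimensional lattice, under both a
Bayesian and a minimax criterion.

We give a short, self-contained proof that treats the two criteria and the
two families of graphs together. The lower bound is one change of measure,
to a network with no cascade. The upper bound comes from maximum likelihood
at a time fixed in advance. The proof needs a weaker moment condition than
the original, and in trees it determines the optimal values up to an
additive constant.
\end{abstract}

\section{Introduction}

An infection or a piece of malware spreading through a network is usually
seen only through unreliable tests. An observer who waits longer can locate
its origin more accurately, but by then more of the network has been
reached. Sridhar and Poor \cite{SP} formulated this tradeoff as a sequential
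estimation problem. Their main result, stated in a Bayesian and a minimax
form \cite[Theorems 3.5 and 3.6]{SP}, gives the optimal waiting time for
deterministic cascades on regular trees and lattices. The purpose of this
paper is to derive both forms from two elementary estimates.

\subsection{Summary of contributions}

The proof in \cite{SP} follows the posterior distribution of the source
through time. Its lower bound uses covariance estimates, concentration of
the normalizing constant, sums of distances over the candidate set and
covering arguments. Its upper bounds use large deviations to analyze three
sequential procedures: a posterior threshold rule and two designs of the
multi-hypothesis sequential probability ratio test (MSPRT). Three
observations make these steps unnecessary.

First, the Bayesian value is at most the minimax value plus the allowed
error. We therefore need only one lower bound and one upper bound.

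Second, the lower bound can be proved for the \emph{sum} of the stopping
time and the error. For given data, this sum is at most $t$ only if the
source lies in one particular ball of radius $t$. That ball has no more
vertices than there are anomalous signals up to time $t$, so no further
geometry enters.

Third, adaptive stopping is not needed. Two nearby sources at distance $r$
disagree on the laws of at least $rt/2$ signals by time $t$. This outweighs
the number of vertices at distance $r$ in a tree as well as in a lattice,
and a union bound then controls the maximum likelihood estimator at a fixed
time.

The result is also slightly stronger. In trees, the relative error $o(1)$ of
\cite{SP} becomes an additive error $O(1)$. The only moment condition we use
is a finite Kullback--Leibler divergence, and we show by example that it
cannot simply be dropped.

\subsection{Related work}

\noindent{\bf Source estimation from noisy time series.}
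The closest work is \cite{SP}, which to our knowledge contains the only
previous proof of these theorems. From it we take the model, the growth
function $f$, the likelihood ratios $X_v(t)$, the division of competing
sources at distance $2t$, and the idea of bounding the minimax value from
below through the Bayesian problem. An earlier paper of the same authors
\cite{SPbayes} treats a Bayesian problem on lattices by a second moment
method. Another \cite{SPseq} proves a lower bound by a truncated change of
measure between two possible sources, following Tartakovsky \cite{Tar}. That
argument requires each distant wrong answer to have probability $O(1/n)$,
which a bound on the expected error does not imply. Sridhar, Routtenberg and
Poor \cite{SRP} treat random cascades on graphs of bounded degree. Their
guarantees are upper bounds that hold with high probability, with an error
bound of the same order as the bound on the stopping time.

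\medskip
\noindent{\bf Bounds from information theory.}
Both of our probabilistic tools are classical. Truncating a likelihood ratio
against one reference measure is the method of the channel coding converses
of Wolfowitz \cite{Wol} and Verd\'u and Han \cite{VH}. Counting the
hypotheses near the output appears in the converses of Kostina and Verd\'u
\cite{KV} and in the distance-based Fano inequality of Duchi and Wainwright
\cite{DW}. Our upper bound is a union of Bhattacharyya bounds; see Kailath
\cite{Kai}. Viewing a growing anomaly as a cone in space and time is
familiar from cluster detection \cite{ACD}. We prove everything that we use.

\subsection{Notation}

For a graph $G$ with vertex set $V$, we write $d$ for the graph distance and
$\cN_v(s)$ for the set of vertices within distance $s$ of $v$. Times are
non-negative integers. Logarithms are natural,
$\log^+x:=\max\{\log x,0\}$, and $\sd$ denotes symmetric difference. We write
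$g\asymp h$ if $g/h$ eventually lies between two positive constants.

\subsection{Organization}

Section \ref{sec:model} describes the model and Section \ref{sec:results}
states the theorems. The proof consists of Sections
\ref{sec:bayes}--\ref{sec:proof} and the count of ball sizes in Appendix
\ref{sec:balls}. Section \ref{sec:complements} contains two complements that
the proof does not use, and Section \ref{sec:conclusion} lists open
questions.

\section{Problem formulation}
\label{sec:model}

Throughout, $G$ is the infinite $k$-regular tree with $k\ge3$ or the lattice
$\Z^\ell$ with $\ell\ge1$, and $\Delta$ is its degree. The source $v^*$
belongs to a known candidate set $V_n$ of $n$ vertices. Each vertex $w$ emits
a signal $y_w(s)$ at each time $s\ge0$. Under the measure $\p_v$, which
corresponds to $v^*=v$, the signals are independent and
\[
y_w(s)\sim
\begin{cases}
Q_1 & w\in\cN_v(s);\\
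Q_0 & \text{otherwise.}
\end{cases}
\]
Let $\cF_t$ be generated by the signals up to time $t$. An \emph{estimator}
$(T,\widehat v)$ consists of a stopping time $T$ and an $\cF_T$-measurable
vertex $\widehat v\in V$. It is judged in one of two ways.

\medskip
\noindent{\it The Bayesian criterion.}
Let $\p_\pi$ be the law under which $v^*$ is uniform on $V_n$. The optimal
value is
\[
\val_B^*(V_n):=\inf_{(T,\widehat v)}\E_\pi\big[T+d(v^*,\widehat v)\big].
\]

\noindent{\it The minimax criterion.}
For an allowed error $\alpha>0$, the optimal value is
\[
\val_M^*(V_n,\alpha):=\inf_{(T,\widehat v)}
\Big\{\max_{v\in V_n}\E_v[T]\;:\;
\max_{v\in V_n}\E_v[d(v,\widehat v)]\le\alpha\Big\}.
\]
Since an average is at most a maximum,
\begin{equation}
\label{eq:compare}
\val_B^*(V_n)\le\val_M^*(V_n,\alpha)+\alpha .
\end{equation}

\section{Results}
\label{sec:results}

As in \cite{SP}, the candidate sets are approximately balls.

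\begin{assumption}[Candidate sets]
\label{as:candidates}
There are a vertex $v_0$ and integers $r_n$ such that
$\cN_{v_0}(r_n)\subseteq V_n\subseteq\cN_{v_0}(r_n+1)$.
\end{assumption}

We use only one consequence. Every vertex of $V_n$ other than $v_0$ has a
neighbor in $V_n$ that is closer to $v_0$. Hence $V_n$ is connected, and
$d(u,v)\le n$ for all $u,v\in V_n$.

\begin{assumption}[Signals]
\label{as:signals}
The measures $Q_0$ and $Q_1$ are distinct and mutually absolutely
continuous, and $L:=dQ_1/dQ_0$ satisfies
$\kappa:=\E_{Q_1}[\log^+L]<\infty$.
\end{assumption}

The last condition says that the Kullback--Leibler divergence
$D(Q_1\|Q_0)$ is finite. It is implicit in \cite{SP}, where the larger
quantities $\E_{Q_1}[L]$ and $\E_{Q_1}[L^2]$ are used as finite constants
\cite[Lemmas 7.1--7.3]{SP}. With no moment condition the theorems are false
(Proposition \ref{prop:heavy}). Both assumptions are in force unless we say
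otherwise.

\subsection{Bayesian estimation}

\begin{theorem}
\label{thm:bayes}
In the $k$-regular tree, as $n\to\infty$,
\[
\val_B^*(V_n)=\frac{\log\log n}{\log(k-1)}+O(1).
\]
In the $\ell$-dimensional lattice, there are $a,b>0$, determined by
$\ell,Q_0,Q_1$, such that for all large $n$,
\[
a(\log n)^{\frac1{\ell+1}}\le\val_B^*(V_n)\le b(\log n)^{\frac1{\ell+1}}.
\]
\end{theorem}

\subsection{Minimax estimation}

\begin{theorem}
\label{thm:minimax}
Fix $\alpha>0$. In the $k$-regular tree, as $n\to\infty$,
\[
\val_M^*(V_n,\alpha)=\frac{\log\log n}{\log(k-1)}+O(1).
\]
In the $\ell$-dimensional lattice, there are $a',b'>0$, determined by
$\ell,Q_0,Q_1$, such that for all large $n$,
\[
a'(\log n)^{\frac1{\ell+1}}\le\val_M^*(V_n,\alpha)
\le b'(\log n)^{\frac1{\ell+1}}.
\]
\end{theorem}

These statements contain Theorems 3.5 and 3.6 of \cite{SP}.

\subsection{Cones and likelihood ratios}

If $v$ is the source, the signals up to time $t$ that have law $Q_1$ are
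indexed by the \emph{cone}
\[
\cC_v(t):=\{(w,s):0\le s\le t,\ w\in\cN_v(s)\}.
\]
Its size $f(t):=\sum_{s=0}^t|\cN_v(s)|$ does not depend on $v$. Let
$F(z):=\min\{t\ge0:f(t)>z\}$. Counting the vertices in a ball (Appendix
\ref{sec:balls}) gives
\begin{align}
\label{eq:tree}
&(k-1)^t\le f(t)\le6(k-1)^t,
&&F(z)=\frac{\log z}{\log(k-1)}+O(1)
&&\text{in trees;}\\
\label{eq:lattice}
&f(t)\asymp t^{\ell+1},
&&F(z)\asymp z^{\frac1{\ell+1}}
&&\text{in lattices.}
\end{align}

Let $\p_\varnothing$ be the law with no cascade, under which all signals are
independent with law $Q_0$. On $\cF_t$, the product measures $\p_v$ and
$\p_\varnothing$ differ only in the finitely many coordinates in
$\cC_v(t)$. The density of the first with respect to the second is therefore
\[
X_v(t):=\prod_{(w,s)\in\cC_v(t)}L(y_w(s)).
\]

\noindent{\it Proof summary.}
While $f(t)$ is a small multiple of $\log n$, the density $X_v(t)$ is
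usually below $\sqrt n$, which is too little to single out one of $n$
candidates. Once $f(t)$ is a large multiple of $\log n$, the candidate with
the largest $X_v(t)$ has vanishing expected error. By \eqref{eq:compare},
both optimal values are then governed by times of the form $F(c\log n)$.

\section{Analysis of the Bayesian setting: the lower bound}
\label{sec:bayes}

\begin{lemma}
\label{lemma:lower}
Let $C:=2\kappa+1$. For $n\ge2$, every estimator and every $t\ge0$,
\[
\p_\pi\big(T+d(v^*,\widehat v)\le t\big)\le\frac{Cf(t)}{\log n}.
\]
\end{lemma}

\begin{proof}
The event $\cE_v:=\{T+d(v,\widehat v)\le t\}$ forces $T\le t$, so it belongs
to $\cF_t$. Splitting it according to whether $X_v(t)\le\sqrt n$ gives
\begin{equation}
\label{eq:change}
\p_v(\cE_v)
\le\sqrt n\,\p_\varnothing(\cE_v)+\p_v\big(X_v(t)>\sqrt n\big)
\le\sqrt n\,\p_\varnothing(\cE_v)+\frac{2\kappa f(t)}{\log n}.
\end{equation}
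The second step is Markov's inequality, since
$\E_v[\log^+X_v(t)]\le\kappa f(t)$.

An outcome lies in $\cE_v$ only if $v\in\cN_{\widehat v}(t)$, and this ball
has at most $f(t)$ vertices. Hence
$\sum_{v\in V_n}\p_\varnothing(\cE_v)\le f(t)$. Averaging \eqref{eq:change}
over $v\in V_n$ bounds the probability in the lemma by
$f(t)/\sqrt n+2\kappa f(t)/\log n$. Finally, $\sqrt n\ge\log n$.
\end{proof}

\section{Analysis of the minimax setting: the upper bound}
\label{sec:minimax}

We first count the signals on which two sources disagree.

\begin{lemma}
\label{lemma:cones}
Let $t\ge1$ and $r:=d(u,v)\ge1$. Then $|\cC_u(t)\sd\cC_v(t)|$ equals $2f(t)$
if $r>2t$, and is at least $rt/2$ if $r\le2t$.
\end{lemma}

\begin{proof}
If $r>2t$, the cones are disjoint. Suppose that $r\le2t$. Every vertex has a
neighbor farther from $u$: in the tree rooted at $u$, take a child, and in
the lattice, move the first coordinate away from that of $u$. So there is a
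path $v=w_0,w_1,w_2,\dots$ with $d(u,w_j)=r+j$. For $0\le s\le t$, the pair
$(w_j,s)$ lies in $\cC_v(t)\setminus\cC_u(t)$ whenever $j\le s<j+r$. The
number of such $j\ge0$ is $\min\{r,s+1\}\ge rs/(2t)$. Summing over $s$ gives
$|\cC_v(t)\setminus\cC_u(t)|\ge rt/4$, and the same holds with $u$ and $v$
exchanged.
\end{proof}

Let $\widehat v_t$ maximize $X_u(t)$ over $u\in V_n$, with ties broken in a
fixed order. Let $\rho:=\E_{Q_0}[\sqrt L]$. Since $\E_{Q_0}[L]=1$ and $L$ is
not almost surely constant, the Cauchy--Schwarz inequality gives
$0<\rho<1$.

\begin{lemma}
\label{lemma:upper}
If $t$ is large enough that $\Delta\rho^{t/2}\le1/2$, then for every
$v\in V_n$,
\begin{equation}
\label{eq:upper}
\E_v[d(v,\widehat v_t)]
\le\sum_{u\in V_n}d(u,v)\,\rho^{|\cC_u(t)\sd\cC_v(t)|}
\le4\Delta\rho^{t/2}+n^2\rho^{2f(t)}.
\end{equation}
\end{lemma}

\begin{proof}
If $\widehat v_t=u$ then $X_u(t)\ge X_v(t)$, so
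\begin{equation}
\label{eq:bhatt}
\p_v(\widehat v_t=u)
\le\E_v\Big[\sqrt{X_u(t)/X_v(t)}\Big]
=\E_\varnothing\Big[\sqrt{X_u(t)X_v(t)}\Big]
=\rho^{|\cC_u(t)\sd\cC_v(t)|}.
\end{equation}
The last step uses independence: a signal in both cones contributes a factor
$\E_{Q_0}[L]=1$, and a signal in exactly one contributes $\rho$. This proves
the first inequality.

For the second, apply Lemma \ref{lemma:cones}. At most $\Delta^r$ vertices
are at distance $r$ from $v$. With $x:=\Delta\rho^{t/2}$, the terms with
$d(u,v)\le2t$ therefore total at most
$\sum_{r\ge1}rx^r=x/(1-x)^2\le4x$. There are at most $n$ other terms, and
each is at most $n\rho^{2f(t)}$.
\end{proof}

\section{Combining the bounds: Proof of Theorems \ref{thm:bayes} and
\ref{thm:minimax}}
\label{sec:proof}

\begin{proof}[Proof of Theorems \ref{thm:bayes} and \ref{thm:minimax}]
Set
\[
s_n:=F\Big(\frac{\log n}{2C}\Big),
\qquad
t_n:=F\Big(\frac{2\log n}{\log(1/\rho)}\Big).
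\]
By \eqref{eq:tree}, both times equal $\log\log n/\log(k-1)+O(1)$ in trees.
By \eqref{eq:lattice}, both are of order $(\log n)^{1/(\ell+1)}$ in lattices,
with constants determined by $\ell,Q_0,Q_1$.

\smallskip
\noindent{\it Upper bounds.}
We have $t_n\to\infty$ and $\rho^{f(t_n)}\le n^{-2}$. By Lemma
\ref{lemma:upper}, the worst-case error of the estimator
$(t_n,\widehat v_{t_n})$ tends to zero. Hence
$\val_M^*(V_n,\alpha)\le t_n$ for large $n$. Taking $\alpha=1$ in
\eqref{eq:compare} gives $\val_B^*(V_n)\le t_n+1$ for large $n$.

\smallskip
\noindent{\it Lower bounds.}
By Lemma \ref{lemma:lower}, every estimator satisfies
\[
\E_\pi\big[T+d(v^*,\widehat v)\big]
\ge\sum_{t<s_n}\p_\pi\big(T+d(v^*,\widehat v)>t\big)
\ge s_n-\sum_{t<s_n}\frac{Cf(t)}{\log n}.
\]
Each term of the last sum is at most $1/2$, so $\val_B^*(V_n)\ge s_n/2$. This
suffices for lattices. In trees, \eqref{eq:tree} shows that the sum is at
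most $12$ times its final term, so $\val_B^*(V_n)\ge s_n-6$. By
\eqref{eq:compare}, the same bounds hold for $\val_M^*(V_n,\alpha)$ after
subtracting the constant $\alpha$.
\end{proof}

\section{Complements}
\label{sec:complements}

\subsection{A moment condition is needed}

\begin{proposition}
\label{prop:heavy}
There are distinct, mutually absolutely continuous $Q_0,Q_1$ for which
$\val_B^*(V_n)$ and $\val_M^*(V_n,\alpha)$ are $O(\sqrt{\log\log n})$ in
every regular tree and lattice. Thus neither theorem survives the deletion
of the condition $\kappa<\infty$.
\end{proposition}

\begin{proof}
On the positive integers, let $Q_1(y\ge j)=1/j$ and
$Q_0(y\ge j)=\exp(-e^{j^2})$ for $j\ge2$. Both measures have full support.
For large $n$, put $j:=\lceil\sqrt{\log(3\log n)}\,\rceil$, and call a signal
\emph{large} if it is at least $j$. This has probability at most $n^{-3}$
under $Q_0$. Let $\sigma$ be the first time that a candidate emits a large
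signal, and let $w$ be such a candidate. Stop at $T:=\max\{\sigma,j\}$, and
let $\widehat v$ maximize $X_u(T)$ over $u\in V_n\cap\cN_w(T)$.

Under $\p_v$, the time $\sigma_v$ of the first large signal at $v$ satisfies
$\sigma\le\sigma_v$ and $\E_v[\sigma_v+1]=j$. Hence $\E_v[T]\le2j$. Let $\cE$
be the event that, at some time $s\le\sigma_v$, a candidate outside
$\cN_v(s)$ emits a large signal. These signals have law $Q_0$ and are
independent of $\sigma_v$, so $\p_v(\cE)\le jn^{-2}$. Outside $\cE$ we have
$v\in\cN_w(T)$, and therefore $d(v,\widehat v)\le2T$ and
$X_{\widehat v}(T)\ge X_v(T)$. Sum over the possible values of $T$ and
$\widehat v$, and estimate the terms with $d(u,v)\le2t$ as in Lemma
\ref{lemma:upper}, whose proof did not use $\kappa$. This gives
\[
\E_v[d(v,\widehat v)]\le\frac jn+\sum_{t\ge j}4\Delta\rho^{t/2},
\]
which tends to zero. So $\val_M^*(V_n,\alpha)\le2j$ for large $n$, and
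\eqref{eq:compare} gives the Bayesian bound.
\end{proof}

\subsection{The sequential procedures of Sridhar and Poor}

The theorems concern optimal values, but the identity in \eqref{eq:bhatt}
also recovers the running times of the particular procedures in \cite{SP}.

\medskip
\noindent{\bf The threshold rule.}
Here $T_{th}$ is the first time at which some candidate has posterior
expected distance at most $1$ from the source. The posterior probability of
$u$ is at most $X_u(t)/X_v(t)$ for any $v\in V_n$. Thus $T_{th}>t$ implies
$\sum_ud(u,v)X_u(t)/X_v(t)>1$, and hence
$\sum_ud(u,v)\sqrt{X_u(t)/X_v(t)}>1$. By Markov's inequality and
\eqref{eq:bhatt}, $\p_v(T_{th}>t)$ is at most the right side of
\eqref{eq:upper}. Summing over $t\ge t_n$ gives
$\max_v\E_v[T_{th}]\le t_n+o(1)$.

\medskip
\noindent{\bf The MSPRT.}
This test stops once some candidate $v$ has $X_v(t)/X_u(t)\ge\tau(v,u)$ for
all other candidates $u$. By Markov's inequality and \eqref{eq:bhatt},
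\[
\p_v(T>t)\le M(t):=\sum_{u\in V_n\setminus\{v\}}
\sqrt{\tau(v,u)}\,\rho^{|\cC_u(t)\sd\cC_v(t)|}.
\]
The proof of Lemma \ref{lemma:cones} shows that each exponent increases at
every step, so $\E_v[T]\le t+M(t)/(1-\rho)$ for every $t$. The thresholds in
\cite{SP} are all $O(n^2)$. In lattices they are $(\log n)^{O(1)}$ when
$d(u,v)\le(\log n)^{1/\ell}$, a range that includes $d(u,v)\le2t_n$ for
large $n$. Hence $M(t_n)\le(\log n)^{O(1)}\rho^{t_n/2}+O(n^{-2})\to0$. In
trees, rooting at $u$ shows that
$|\cN_v(t)\setminus\cN_u(t)|\ge(k-1)^t$. At time $t_n+3$ every exponent is
then at least $2f(t_n)$ by \eqref{eq:tree}, so $M(t_n+3)=O(n^{-2})$. In both
cases $\max_v\E_v[T]\le t_n+O(1)$, which gives
\cite[Theorems 6.5 and 6.7]{SP}.

\section{Conclusion and future directions}
\label{sec:conclusion}

The time needed to locate the source is the time at which its cone contains
on the order of $\log n$ signals. A change of measure shows that no
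estimator is substantially faster, and maximum likelihood at a fixed time
attains the bound. In trees, adaptive stopping can therefore save only a
bounded number of steps on average. In lattices our argument, like that of
\cite{SP}, does not identify the leading constant. It would be interesting
to find this constant and to decide whether adaptive stopping improves it.

\appendix

\section{Sizes of neighborhoods}
\label{sec:balls}

In the tree there are $k(k-1)^{r-1}$ vertices at distance $r\ge1$ from $v$,
so $|\cN_v(s)|=1+\frac k{k-2}\big((k-1)^s-1\big)$. Since
$1\le\frac k{k-2}\le3$, this lies between $(k-1)^s$ and $3(k-1)^s$. Summing
over $s\le t$ gives $(k-1)^t\le f(t)\le6(k-1)^t$.

In the lattice, the ball of radius $s$ about the origin contains
$\{0,\dots,\lfloor s/\ell\rfloor\}^\ell$ and is contained in
$\{-s,\dots,s\}^\ell$. Hence $(s/\ell)^\ell\le|\cN_v(s)|\le(2s+1)^\ell$, and
$f(t)\asymp t^{\ell+1}$.

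The estimates for $F$ in \eqref{eq:tree} and \eqref{eq:lattice} follow from
$f(F(z)-1)\le z<f(F(z))$, valid for $z\ge1$.

\end{document}
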